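# Bounding the First ECH Capacity by the Volume in Dynamically Convex Settings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the systolic ratio is bounded by a universal constant on all dynamically convex contact forms on $S^3$ whose linearized flow has positive asymptotic rotation. The constant does not depend on the rate of rotation. Consequently, on the corresponding domains in $\mathbb R^4$, the first ECH capacity and every other normalized capacity satisfy Viterbo's inequality up to a universal factor. No symmetry, nondegeneracy or convexity is assumed. The proof compares two flows on weighted braids.

## 1 Introduction

### 1.1 Embedded contact homology and volume

A star-shaped domain $X\subset\mathbb R^4$ has ECH capacities $c_1\le c_2\le\cdots$, and $c_k^2/4k$ converges to its volume [CGHR]. These numbers are known explicitly mostly for toric domains, whose chain complexes are accessible to Morse–Bott theory; the foundations for such computations are laid by Yao [Y]. For many toric domains the volume controls not only the asymptotics but $c_1$ itself. We ask how much of this survives without symmetry.

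For general star-shaped domains there is no such control [ABHS1]. For convex domains, $c_1^2\le C\operatorname{Vol}$ follows from John's theorem [V], although the constant conjectured by Viterbo is wrong [HO]. That argument uses convex geometry, which is not symplectically invariant.

### 1.2 Dynamical convexity

The standard invariant substitute for convexity is due to Hofer, Wysocki and Zehnder [HWZ]. A contact form $\alpha$ on $S^3$ is *dynamically convex* if all closed Reeb orbits have Conley–Zehnder index at least 3. This class is strictly larger than the convex one [CE].

Let $T_{\min}$ be the least period and $\operatorname{vol}=\int\alpha\wedge d\alpha$. Abbondandolo, Bramham, Hryniewicz and Salomão constructed dynamically convex forms with $T_{\min}^2/\operatorname{vol}$ close to 2 [ABHS2]. Whether this ratio is bounded has remained open. Bounds are known for toric domains [GHR] and for domains with a Hopf-type circle symmetry [MRV].

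Let $\Theta(t,v)$ be the angle through which the linearized flow turns $v\in\ker\alpha\setminus0$ in time $t$, in a global frame. We say that $\alpha$ has *positive rotation* if there are $a>0$ and $b$ with
$$\Theta(t,v)\ge at-b\qquad\text{for all } v \text{ and all } t\ge0. \tag{R}$$
Equivalently, every invariant measure has positive rotation number. Dynamical convexity already gives this for measures on closed orbits. Condition (R) is the one under which Hryniewicz and Salomão prove that a dynamically convex flow is right-handed [HS].

### 1.3 Main results

A *Hopf orbit* is an unknotted closed orbit of self-linking number $-1$. Let $T_{\rm Hopf}$ be the infimum of their periods.

**Theorem 1.1.** *There is a constant $C$ such that every dynamically convex contact form on $S^3$ with positive rotation satisfies*
$$T_{\min}^2\le T_{\rm Hopf}^2\le C\operatorname{vol}.$$

The constant is independent of $a$ and $b$.

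**Corollary 1.2.** *Let $X\subset\mathbb R^4$ be a star-shaped domain whose boundary is as in Theorem 1.1, or a $C^0$ limit of such domains. Then $c(X)^2\le 2C\operatorname{Vol}(X)$ for $c=c_1^{\rm ECH}$ and for every normalized symplectic capacity $c$.*

**Remark 1.3.** We do not remove hypothesis (R), so dynamically convex forms that are not limits of forms satisfying it remain untreated. Our constant comes from Ramsey's theorem and is very large.

### 1.4 Some technical details

A disk-like global surface of section turns a flow of tiny volume into a positively twisting disk map. Its total winding $W$ is barely larger than 1, and its fixed points have action at least about 2. We approximate the map by a weighted braid and remove mass from the braid in two ways.

In Section 4 we move mass from the one-pronged points of the pseudo-Anosov representative to its singular points with three or more prongs. This gives $W\ge1$. It also shows that near equality forces the boundary of the disk to turn about three times per period, as measured by Entov–Polterovich quasimorphisms.

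In Section 5 we take the $L$-th iterate and move mass out of the bigons formed by vertical lines and their images. Three boundary turns per period give $W\ge L$, and the excess is the rotation of the chords that survive. This second flow shortens Floer bars at a constant rate. In Section 3 we show that dynamical convexity makes all bars of low degree short. So the surviving chords rotate, the excess is large, and we have a contradiction.

Both flows are modelled on the minimal model program with scaling. Section 3 uses the lattice methods of Aubry–Mather theory, in the setting of [GVV].

Throughout, $C$ and $O(\cdot)$ denote universal bounds unless we say otherwise.

## 2 Setup and review

### 2.1 The disk map

Let $G_t$ be an isotopy of the plane. Let $w(x,y)$ be half the signed number of times $G_tx$ and $G_ty$ exchange their left–right order. Up to $1/2$, this is the number of turns of $G_tx-G_ty$. Let $\rho(x)$ be the number of turns of a tangent vector at $x$, defined up to $1/2$. By Florio's mean value theorem [F], each $w(x,y)$ is within $O(1)$ of some $\rho(z)$.

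**Proposition 2.1.** *Let $\alpha$ be as in Theorem 1.1, with $\operatorname{vol}<\delta\,T_{\rm Hopf}^2$ and $\delta$ small. Then there is a 1-periodic area-preserving flow $F_t$ of the plane, preserving a round disk $D$ of area one, with the following properties.*

1. *Near infinity $F_t$ is a rigid irrational rotation. Outside $D$ there are no fixed points, and all directions turn with speed greater than one.*
2. *All periodic points have index at least 3, and (R) holds.*
3. *Over one period, $\int_Dw(p,y)\,dy\ge2-2\delta$ for every fixed point $p$, and $\iint_{D^2}w\le1+2\delta$.*
4. *Area on $D$ is a weak limit of finitely supported invariant measures with rational weights.*

*Proof.* Rescale so that a Hopf orbit $\gamma$ has period 1 and $T_{\rm Hopf}>1-\delta$. Condition (R) says that all directions have made a full turn by some fixed time, so it is open. Given (R), dynamical convexity is open too, since only bounded periods matter.

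Near $\gamma$ the flow comes from a periodic Hamiltonian $H=O(|z|^2)$. Replace it by $(1-\beta)H+\beta\Lambda|z|^2$, where $\Lambda$ is large and generic and $\beta$ is a logarithmic cutoff with tiny support. The form changes little in $C^1$, and the angular speed of the linearized flow decreases by at most $o(1)$. So both hypotheses persist. Orbits of period at most $1-\delta$ miss the support and are unchanged.

By [Hr], $\gamma$ bounds a disk-like global surface of section, and we may take the return map to be a rigid rotation near the boundary. Lift the return map to an isotopy using a global frame of $\ker\alpha$. Since $\operatorname{sl}(\gamma)=-1$, this adds one full turn to the framing of the disk. The boundary speed then exceeds one, and indices agree with those of the Reeb orbits.

The orbit through a fixed point $p$ is a Hopf orbit of period $\int w(p,y)\,dy-1$, and $\operatorname{vol}=\iint w-1$; see [GG, ABHS1]. Extend the isotopy rigidly to the plane.

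Finally, a $C^\infty$-generic area-preserving disk map has equidistributed periodic orbits [PP]. Shrink $D$ slightly, make such a perturbation, extend it with compact support, and rescale. ∎

### 2.2 Twist coordinates

**Lemma 2.2.** *After a periodic, compactly supported, area-preserving change of coordinates, the flow turns the vertical direction strictly positively, and each vertical line meets $D$ in an interval.*

*Proof.* Slow down the angular speed on the bundle of directions by a small constant. By (R), every direction still gains a turn in some time $N$. At each point and time, take the minimum, in lifted angle, of the images of the vertical direction under the slowed flow over the past $s\in[0,N]$ units of time.

The slowed flow moves this line field weakly positively, so the true flow moves it strictly positively. This survives smoothing. The field is vertical outside $D$. By Poincaré–Bendixson, all its leaves run from the bottom of the plane to the top.

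Far above $D$, bend the leaves logarithmically slowly to cancel their holonomy and the change in the areas between them. This preserves the twist condition. The foliation can now be straightened with compact support. ∎

We use these coordinates $(z,y)$ from now on. Windings of closed braids are unchanged.

The map $F_1$ is a product of twist maps with generating functions $h_i$. Summing these gives an action $\mathcal A$ on the finite-dimensional space of discrete loops of a given period, or of discrete paths with given endpoints. It is a nondegenerate quadratic form plus a function with bounded gradient, and
$$\mathcal A(u\vee v)+\mathcal A(u\wedge v)\le\mathcal A(u)+\mathcal A(v). \tag{2.1}$$

A critical path, or *chord*, has Morse index $2\rho+O(1)$. A critical loop has its Conley–Zehnder index as Morse index. Hence **every sublevel set of the loop action is connected and simply connected.**

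At integer times let $a(z)\in[0,1]$ be the area of $D$ to the left of the line $z$. Normalize the generating functions so that $D=\{|y|\le a'(z)/2\}$. A chord of index at most one and length at least two lies in $D$. Its critical value is therefore $\frac12$-Lipschitz in the $a$-coordinate of each endpoint.

### 2.3 Spectral invariants

Let $G$ be an isotopy of $D$ and $m$ a measure of mass $M$. Atoms are always smeared over small disks, with a background density tending to zero. Put
$$T(v)=\int w(v,y)\,dm(y).$$
For a chord $v$ between two vertical lines, this is its action with respect to $m$, up to a constant depending on the lines.

Let $M/2\le r\le M$, and cap $D$ with a disk of mass $2r-M$. Consider the circle bounding the leftmost part of $D$ of mass $r$, for $m$ and for $G_*m$, and pull the second circle back. This gives two equators of the sphere. Let $S(G,m,r)$ be their Lagrangian spectral invariant, normalized by Hamiltonians vanishing on the cap. It is the capped action $T(v)-r\rho(v)+O(M)$ of an intersection point $v$. In particular $S(G,m,M)=O(M)$.

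When $G$ preserves $m$, the invariant $S$ is within $O(M)$ of the homogeneous Entov–Polterovich quasimorphism $R(G,r)$ of this sphere, in the same normalization [EP, LZ]. We use three standard properties of $R$:

- It is additive on commuting maps.
- It vanishes on maps supported in disjoint disks of mass less than $r$.
- It equals $h$ if the Hamiltonian equals $h$ on an equator.

**Lemma 2.3.** *Let $m_s=m-se\ge0$ have mass $M_s$, and let $r_s=r-\beta s\in[M_s/2,M_s]$, for $0\le s\le s_0$ and $\beta\in\{0,1\}$. Suppose that, at both ends of the isotopy, the $e$-mass on either side of any vertical line is $O(B)$, where $B\ge1$. Suppose also that*
$$\int w(v,y)\,de(y)=\beta\rho(v)+h+O(B)\quad\text{for all }v.$$
*Then $S(G,m_s,r_s)$ changes by $-hs_0+O(Bs_0)$.*

*Proof.* By Moser's theorem $S$ is continuous in $s$, so it suffices to differentiate the capped actions. The change of measure contributes $-\int w\,de$, and the change of $r$ contributes $\beta\rho$. The motion of the two lines contributes at most the mass they sweep out, at rate $O(B)$. The remaining terms are bounded multiples of $r_s$ and $M_s$. ∎

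**Lemma 2.4.** *Suppose $G$ carries one line field on $D$ to another, with singular points $y$ of index $e(y)$, where $\sum e=1+k/2$. Suppose both fields turn by $O(B)$ along each vertical segment and along the top of $D$, and that $e$ has mass $O(B)$ on either side of each vertical line. If $\theta$ is the rotation on $\partial D$, then*
$$\sum_y e(y)\,w(v,y)=\rho(v)+k\theta/2+O(B).$$

*Proof.* Close up the orbit of $v$ by vertical segments to the top of $D$ and arcs along the top. By Poincaré–Hopf, the turning of the field along this loop is $\sum e(y)w(v,y)+O(B)$ plus a constant independent of $v$. It also equals $\rho(v)+O(B)$. Taking $v\in\partial D$ determines the constant. ∎

## 3 Barcodes of long chords

In this section $F$ is as in Proposition 2.1. The barcode of the path action is that of $H_c^*(\{\mathcal A\le c\};\mathbb Z/2)$, graded by Morse index. It agrees with the Floer barcode of the corresponding two lines [MO].

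**Proposition 3.1.** *For every $d$ and $\varepsilon>0$ there are arbitrarily large $L$, independent of $F$, such that for paths of length $L$ with any endpoints, all bars of degree at most $d$ have length at most $\varepsilon$.*

### 3.1 Two lemmas

**Lemma 3.2.** *Let $u\le v$ be loops joined by a monotone family in $\{\mathcal A\le\tau\}$, and let $\kappa>0$. Then some loop in the order interval $[u,v]$ touches both $u$ and $v$ and has action less than $\tau+\kappa$.*

*Proof.* Suppose not. Call a loop *low* if its action is below a fixed level lower than $\min_{[u,v]}\mathcal A$. Let $b_-$ be the infimal level at which $u$ can be joined to a low loop within $\{\xi\le u\}$. Define $b_+$ likewise for $v$ and $\{\xi\ge v\}$. Put $b=\max(b_-,b_+,\tau)$.

Concatenate two nearly optimal paths with the given family, and close up by an arc of low loops. By simple connectivity, this circle bounds a disk in $\{\mathcal A<b+\kappa/4\}$.

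Consider the map $(P,Q)=(\min(\xi-u),\max(\xi-v))$ on this disk. The first part of the boundary avoids the quadrant $\{P\le0,Q\ge0\}$, and the low arc avoids the opposite quadrant. So the boundary winds once around the origin. A zero of $(P,Q)$ touches both $u$ and $v$, so $b>\tau$.

Moreover, a connected subset of $\{Q=0,P\le0\}$ joins the low arc to a zero. On this set $\xi\vee u$ lies in $[u,v]$ and touches both loops. By (2.1),
$$\mathcal A(\xi\wedge u)\le\mathcal A(\xi)-\kappa.$$
At the zero we have $\xi\wedge u=u$. Hence $b_-\le b-3\kappa/4$, and symmetrically for $b_+$. This contradicts the definition of $b$. ∎

A *broken path* may jump at finitely many integer times, at least two periods apart. Its *cost* is its action plus half the total size of its jumps, measured in $a$.

**Lemma 3.3.** *If two unbroken paths are joined through broken paths of cost less than $c$, then they are joined through unbroken paths of action less than $c$.*

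*Proof.* Move an endpoint of one piece while raising the level at half the speed of its $a$-coordinate. No critical value of index at most one overtakes the level. Thus components of the sublevel set may appear or merge, but they cannot disappear or split. This gives canonical maps on sets of components. Use them to close each jump. The resulting component of $\{\mathcal A<c\}$ is locally constant along the family. ∎

### 3.2 Degree zero

We first prove Proposition 3.1 for $d=0$ and all large $L$. A bar longer than $\varepsilon$ gives a local minimizer $x$ such that every deformation to a path of smaller action rises above $\mathcal A(x)+\varepsilon$. We construct a cheaper deformation. Choose $r\ll\varepsilon$, then $J=\lceil2/r\rceil+2$, and then $\tau\ll r/J^2$.

**Step 1: descending loops.** A *word* is the restriction of $x$ to $[s,t]$, where $s<t$ are even integers. On this interval we measure actions relative to that of the word. Call the word *closed* if $|a(x_s)-a(x_t)|\le\tau$. Moving an endpoint as in Lemma 3.3 joins a closed word to a loop $u^0$, with cost at most $\tau$.

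From $u^0$ follow $\dot u=(-\nabla\mathcal A)_+$. The loop increases and its action decreases. Either the action tends to $-\infty$, or the loop converges to one with $\nabla\mathcal A\ge0$. Indeed, the quadratic part has a positive eigenvector with negative eigenvalue, so $(-\nabla\mathcal A)_+$ is large on large loops above $u^0$.

In the second case continue with the negative gradient flow. It decreases the loop, because the mixed derivatives of the $h_i$ are negative. Whenever it converges to a critical point, push off downwards along the positive first eigenvector, whose eigenvalue is negative. By compactness of the critical set this happens only finitely often.

We obtain a path with two monotone phases along which the action tends to $-\infty$. Subdivide it into loops $u^0,\dots,u^J$, with base points $a_0,\dots,a_J\in[0,1]$, so that:

- consecutive loops are joined by a monotone family in $\{\mathcal A\le\tau\}$;
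- $|a_{i+1}-a_i|\le r$;
- $\mathcal A(u^J)<-2$.

**Step 2: transitions.** Let $S_i(a,a')$ be the least cost of a path lying between $u^i$ and $u^{i+1}$, with free ends, including jumps from $a$ at the start and to $a'$ at the end. This function is $\frac12$-Lipschitz in each variable.

If $a,a'$ are within $2r$ of $a_i$, then a minimizer $\zeta$ can be reached from $u^i$ with cost $O(r)$. To see this, suppose $u^i\le u^{i+1}$ and let $u_\sigma$ be the monotone family. Minimality gives $\mathcal A(\zeta\vee u_\sigma)\ge\mathcal A(\zeta)-O(r)$. By (2.1), the family $\zeta\wedge u_\sigma$, which runs from $u^i$ to $\zeta$, has action at most $O(r)$. The other case is symmetric.

Apply Lemma 3.2 with $\kappa=\tau$. Cut the resulting loop where it touches $u^i$ and $u^{i+1}$, and complete the pieces along these two loops. This gives $q,q'$ between $a_i$ and $a_{i+1}$ with
$$S_i(a_i,q)+S_i(q,a_{i+1})+S_i(a_{i+1},q')+S_i(q',a_i)=O(\tau)\ \text{ or less}. \tag{3.1}$$

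**Step 3: Ramsey's theorem.** Color a pair $s<t$ by $a(x_s)$ and $a(x_t)$. If the word is closed, add to the color the numbers $a_i$ and the functions $\max(S_i,-2)$. Record everything to precision $\tau$. The number of colors depends only on $\varepsilon$. So for $L$ large there are $4J+1$ consecutive words of one color, and they are all closed.

Deform each of these words to its loop $u^0$. Suppose inductively that $4(J-i)+1$ consecutive words have been deformed to their loops $u^i$.

If one of them has $S_i(a_i,a_i)<-1$, deform it to the corresponding minimizer and stop. This happens at the latest when $i=J-1$.

Otherwise, deform the first two and the last two words to the four transitions in (3.1), and the others to their loops $u^{i+1}$. Do this one word at a time. During the process the cost rises by $O(r)$. At its end the cost has risen by only $O(J\tau)$, by (3.1) and the equality of colors.

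The total cost always stays below $\mathcal A(x)+\varepsilon$, and it ends below $\mathcal A(x)$. Lemma 3.3 gives a contradiction.

### 3.3 Higher degrees

Suppose all bars of degree less than $d$ have length at most $\varepsilon$ for paths of length $L$. Fiber the paths of length $2L$ over their midpoint $z\in\mathbb R$.

On a fiber the action is a sum of two functions of independent variables. The tensor product of two bars consists of bars no longer than either. So on each fiber the shift by $\varepsilon$ vanishes in degrees less than $2d$.

The compactly supported Leray spectral sequence over $\mathbb R$ has two columns. Hence the shift by $2\varepsilon$ vanishes in these degrees on the total space. Iterating from Section 3.2 proves Proposition 3.1. ∎

## 4 Weighted braids of small volume

In this section $w$ and $\rho$ denote averages per period.

### 4.1 Admissible braids and their Floer homology

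An *admissible braid* $K$ is the braid type of a finite $F$-invariant subset of $D$, with invariant nonnegative rational weights $m_x$. We allow invariant families of reducing disks to be collapsed to points carrying their total weight. Put
$$M=\sum m_x,\qquad W=\sum_{x\ne y}m_xm_y\,w(x,y).$$

We call the complementary disks of the outermost Nielsen–Thurston piece *holes*, and write $\theta$ for the boundary rotation number of that piece. The part of $K$ inside a fixed hole $\Delta$ is an admissible braid $K_\Delta$.

Finite sets of interior periodic orbits of a pseudo-Anosov piece are isotopy stable [AF, B]. Thus adding them to $K$ preserves admissibility. By Lemma 2.2, $w\ge0$ for any two such orbits or points of $K$. Approximating a point of $K$ by periodic orbits that shadow it, we also get $\rho\ge0$ at the punctures of a pseudo-Anosov piece.

Realize $K$ by an area-preserving isotopy that spins very fast near each fixed point of $K$ and rotates with speed $2-\epsilon$ outside $D$. By positivity of intersections, the Floer differential does not increase the winding around any periodic orbit. Counting only trajectories that miss $K$ gives a group $HF_*(\mathfrak f)$ for each Nielsen class $\mathfrak f$ relative to $K$. In low degrees it depends only on the braid; see [BGVW], and [CC] for its computation.

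A circle of fixed points with winding $j$ contributes degrees $2j-1,2j$ if the rotation decreases outwards, and $2j,2j+1$ if it increases. Define
$$A(\mathfrak f)=\sum_y m_y\,(w(\mathfrak f,y)-2),\qquad c(K)=\min\{A(\mathfrak f):HF_3(\mathfrak f)\ne0\}.$$
For a fixed point or fixed hole of $K$, define $A$ by the same sum over the points outside it.

Filtering by $A$ gives the following principle. If a cycle of level $A\le a$ is nonzero in $HF_3$ of a class relative to a subset of $K$, then $c(K)\le a$.

Before any collapsing we may use $F$, modified as above, as the realization. It has no generators of degree at most two. Hence **$\theta>1$ whenever $K$ has at least two points**, since otherwise the boundary class of winding one would have $HF_2\neq0$. Likewise, interior fixed points of a pseudo-Anosov piece have $\rho>1$.

**Lemma 4.1.**

1. *$c(K)\le0$.*
2. *$c(K)\le A(\Delta)+c(K_\Delta)$ for every fixed hole $\Delta$.*
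3. *Collapsing holes, or deleting points of weight zero, does not decrease $c$.*

*Proof.* (1) Insert near $\partial D$ an annulus with rotation $2+\epsilon$, followed by a single circle of winding 2. Filtering by winding around this annulus, the circle spans a subcomplex. The quotient has homology only in degree five. So the degree three generator of the circle is nonzero in total homology, and it has $A=0$.

(2) Take a class of $K_\Delta$ realizing $c(K_\Delta)$. If it is not parallel to $\partial\Delta$, it is a class of $K$ with the same homology. Otherwise its winding is 2, because the boundary rotation of $K_\Delta$ exceeds one.

In that case insert an annulus of rotation $2-\epsilon$ along $\partial\Delta$, and consider the class relative to $K_\Delta$ only. The generators inside the annulus form a subcomplex. The quotient is the complex of an annulus with rotation $2-\epsilon$ at both ends, so it is acyclic. Now apply the principle above.

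(3) After collapsing, the only new classes with $HF_3\ne0$ circle a fixed hole $\Delta$ twice. They have $A=A(\Delta)\ge c(K)$, by (1) and (2). For deletion, apply the principle again. ∎

### 4.2 The pseudo-Anosov flow

Suppose $K$ is pseudo-Anosov. Add its interior singular points with weight zero; this does not change $c(K)$. Let $p_x$ be the number of prongs at $x$, and $p\ge1$ the number on $\partial D$. The invariant line field has indices $e(x)=1-p_x/2$, with sum $1+p/2$. Averaging Lemma 2.4 over many periods gives
$$\sum_ye(y)\,w(v,y)=\rho(v)+\theta p/2, \tag{4.1}$$
where $w(v,v)=\rho(v)$.

Let the weights evolve by $\dot m=-e$. If all weights are multiples of a unit, run for two units of time. They remain nonnegative multiples of the unit, and $M$ decreases. Then delete the points of weight zero.

Let a number $a\ge-c(K)$ evolve by $\dot a=((\theta-2)p-1)/2$. For a fixed point $q$, in $K$ or not, put $a_q=a+A(q)$. By (4.1),
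$$\dot W=-\sum m_xp_x\rho(x)-\theta pM,\qquad \dot a_q=\tfrac12\big((2-\rho(q))p_q-1\big). \tag{4.2}$$

By [CC], a class with $HF_3\ne0$ is of one of two kinds:

- It lies at or around a fixed point $q$ with $\rho(q)<2$.
- It is the boundary class with $A=0$, and $\theta>2$.

Since $p_q\rho(q)$ and $p\theta$ are integers, $\dot a_q\ge0$ in the first case and $\dot a\ge0$ in the second. **So the inequality $a\ge-c(K)$ is preserved.** By Lemma 4.1 it implies $a\ge0$, and $a_q\ge0$ at the fixed points of $K$.

For $a\ge-c(K)$ define
$$E(K,a)=W+\sum_{q\in K\text{ fixed}}m_q(m_q-2a_q)_+-M(M-2a).$$
Where the term for $q$ is positive, its derivative is
$$m_q\big(p_q(\rho(q)-1)-1\big)-a_q(p_q-2)\le m_qp_q\rho(q).$$
Together with (4.2) and $\dot M=-1-p/2$, this gives
$$\dot E\le-(p-1)M. \tag{4.3}$$

If $\Delta$ is a fixed hole or fixed point of mass $m$, then the winding between $\Delta$ and the rest of $K$ is $A(\Delta)+2(M-m)$. Dropping nonnegative terms,
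$$E(K,a)\ge E\big(K_\Delta,a+A(\Delta)\big)+(M-m)(3m-M). \tag{4.4}$$

**Lemma 4.2.** *We have $E\ge0$, and collapsing all holes does not increase $E$. If $K$ is periodic and has no fixed point of mass at least $2M/5$, then $E\ge M^2/5$.*

*Proof.* Suppose first that $K$ is periodic of order $q$ with no such point. Then $W=\theta(M^2-\sum m_x^2)$. If $\theta<2$, the center gives a class with $HF_3\neq0$, so $a\ge\frac35(2-\theta)M$. The bound follows in each of three cases:

- $q=1$: here $\theta\ge2$ and $\sum m_x^2\le2M^2/5$.
- $q=2$: here $\theta=3/2$ or $\theta\ge5/2$, and $\sum m_x^2\le M^2/2$.
- $q\ge3$: here $\sum m_x^2\le M^2/3$.

We prove $E\ge0$ by induction on the number of units of mass. It is immediate for one point. The inductive hypothesis for each fixed hole, and $W\ge0$ for the other holes, show that collapsing does not increase $E$.

After collapsing, $K$ is periodic or pseudo-Anosov. In the first case use the bound above or (4.4). In the second use (4.3) and induction. ∎

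### 4.3 Near equality

Let $R(K,r)$ be the quasimorphism of Section 2.3 for a realization of $K$ with mass concentrated in small disks around its points. It is the limit of $S/N$ over $N$-th iterates.

**Proposition 4.3.** *For every small $\sigma>0$ there is $\delta'>0$ with the following property. Let $K$ be admissible, with mass one and all weights below $1/4$. Suppose $-c(K)\le a_0\le\delta'$ and $E(K,a_0)\le\delta'$. Then*
$$R(K,r)\ge3(1-r)-\sigma$$
*for all $r$ in a $\sigma$-dense subset of $[2/3,1]$.*

*Proof.* We repeat two moves until $M\le\sigma/2$. We keep track of numbers $\eta,b,H$, initially zero.

*Pruning.* Suppose a fixed hole $\Delta$ has at least two points and mass $m\ge2M/5$. Replace $K$ by $K_\Delta$. Increase $b$ by $M-m$, $H$ by $A(\Delta)+2(M-m)$, and $a$ by $A(\Delta)$.

*Flowing.* Otherwise collapse all holes and run the flow of Section 4.2, with $\dot\eta=1$, $\dot b=p/2$ and $\dot H=\theta p/2$.

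Put $s=b-\eta/2$. This number is nondecreasing, and
$$M=1-\eta-b,\qquad 0\le a=a_0+H-3b+s. \tag{4.5}$$
By (4.3) and (4.4), $E$ drops by at least $M/5$ times each increment of $s$. Hence $s\le10\delta'/\sigma$. Take $\delta'\ll\sigma^2$, so that pruning removes only a tiny fraction of the mass.

No fixed point ever reaches mass $2M/5$. Indeed, collapsing creates only lighter ones, and the ratio $m/M$ otherwise changes continuously or by tiny jumps. So at the first such time $m\le M/2$, and (4.4) would give $E\ge M^2/10>\delta'$.

By Lemma 4.2 we therefore never meet a periodic braid. The process continues until $b\ge1/3-\sigma/6$, and the values taken by $b$ have gaps at most $s$.

Fix $r\ge2/3$. Then $r-\eta\ge2M/3$. We claim that $R(K,r-\eta)+H$ is constant as long as $r-\eta\le M$.

- Collapsed holes have mass at most $M/2$, so collapsing does not change $R$.
- In pruning, a power of the outer part is generated by a Hamiltonian that is constant on $\Delta$, with mean value per period equal to the increment of $H$. The disk $\Delta$ contains an equator.
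- For the flow, blow up the punctures to small disks on which the map preserves concentric circles and has rotation number $\rho(x)$. Apply Lemmas 2.3 and 2.4 to the $N$-th iterate. The bound $B$ is independent of $N$, so the error disappears on dividing by $N$.

When $b=1-r$ we have $r-\eta=M$, and $R$ vanishes. So the initial braid satisfies $R(K,1-b)=H$ for each value $b\le1/3$ that occurs. By (4.5), $H\ge3b-\sigma$. ∎

## 5 The bigon flow

Now $G=F_L$, and $w$ and $\rho$ are totals over $[0,L]$. Let $Q\subset D$ be a set of $n_0$ points with distinct abscissas at both ends of the isotopy. Let $m$ be its normalized counting measure, and put $W=n_0^{-2}\sum_{x\ne y}w(x,y)$.

**Proposition 5.1.** *For each $C_0$ there is $d$ such that the following holds when $L$ and $n_0$ are large. Suppose that:*

1. *$S(G,m,r)\ge3L(1-r)-C_0$ for $r$ in a $(1/L)$-dense subset of $[2/3,1]$;*
2. *for every pair of vertical lines, the Floer barcode filtered by $T$ has no bar longer than $0.002$ in degrees at most $d$.*

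*Then $W>L+2$.*

Constants in the proof may depend on $C_0$, but not on $d$ or $L$.

*Proof.* **Step 1: the derived braid.** Suppose we have a braid on $n$ points. Separate them by $n-1$ vertical arcs at the initial time. Do the same at the final time, and pull those arcs back.

Collapse $\partial D$ to a puncture $\infty$. Put the two families in minimal position by removing empty bigons and half-bigons. If an arc of the second family is isotopic to one of the first, identify it with that arc. We call the crossings away from $\infty$ *vertices*. They keep their degrees under these removals. Suppose for now that there is a vertex.

All faces are disks. Give a corner the angle $\pi/2$ if its sides belong to different families, and $0$ otherwise. Let $2k\ge2$ be the number of right angles at $\infty$. For each face $f$ put
$$e(f)=1-\frac1{2\pi}\sum_{\rm corners}(\pi-\text{angle}).$$
Then $2e(f)\in\mathbb Z$ and $\sum e(f)=1+k/2$.

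A face with $e>0$ has $e=1/2$, and by minimality it contains a marked point. Delete that point. Add $-2e(f)$ points to each face with $e<0$. The *derived braid* has $n'=n-2-k$ points.

In a strip of either family, the sum of the $e(f)$ is nonnegative by Gauss–Bonnet. The strip contained one marked point, so it has at most one positive face, at most one negative face, and at most one point afterwards. This has three consequences:

- Faces have a bounded number of corners.
- The arcs needed at the next step are among the present ones.
- Every later vertex is one of the original vertices, and so has degree at least zero.

Choose a line field tangent to the first family and transverse to the second, with index $e(f)$ at the points deleted or added. Straighten it, and the arcs, inside each strip at both ends of the isotopy. Each strip has at most two singular points. So the field turns by $O(1)$ within a face, and by $O(k)$ along vertical segments and along the top of $D$.

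Thus $\rho$ varies by $O(1)$ on each face. It equals half the degree at a vertex, and the boundary rotation $\theta$ at $\infty$, up to $O(1)$. In particular $\rho$, $\theta$ and $w$ are all at least $-C$. Lemma 2.4 gives
$$\sum_ye(y)\,w(v,y)=\rho(v)+k\theta/2+O(k). \tag{5.1}$$

**Step 2: bookkeeping.** Iterate, giving each point mass $1/n_0$. At each step increase $\eta$ by $2/n_0$, $b$ by $k/n_0$, and $H$ by $k\theta/n_0$, interpolating linearly. The remaining mass is $M=1-\eta-b$, and $b\ge\eta/2$.

When no vertices remain, every face has a corner at $\infty$, so $\rho$ and $w$ equal $\theta+O(1)$ everywhere. In this *final stage* let the mass shrink uniformly to zero, with $\eta$ constant and $dH=\theta\,db$. Throughout, $dH\ge-C\,db$.

Write the difference of two consecutive values of $W$ as the pairing of the sum of the two measures with their difference. By (5.1), a step lowers $W$ by at least
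$$(M+M')\,\Delta H+n_0^{-2}\sum_x\rho(x)-Ck/n_0,$$
where $x$ runs over the current points. The final stage accounts for $\theta M^2+O(1)$. Since $\sum k\le n_0$, summing and integrating by parts in $t=1-M$ gives
$$W\ge2\int_0^1H\,dt+n_0^{-2}\sum_{\rm steps}\sum_x\rho(x)-C. \tag{5.2}$$

Apply Lemma 2.3 at every step, with parameter $r-\eta$ for some $r\ge2/3$. This parameter is at least $M/2$, and the errors sum to $O(1)$. When $b=1-r$ it equals $M$, and the spectral invariant is $O(1)$. Hence $H=S(G,m,1-b)+O(1)$ for $b\le1/3$. By hypothesis (1), and since $t=\eta+b\le3b$,
$$H\ge3L\min(b,1/3)-C\ge Lt-C. \tag{5.3}$$

Now assume $W\le L+2$. Then $\int_0^1(H-Lt)\,dt\le C$. As $H$ is nondecreasing up to a constant, for large $L$ we get $H\le L(t+0.001)$ whenever $t\le0.9$.

By (5.3), $b\le\eta/2+0.002$ in this range. So the final stage does not begin before $\eta=0.1$. Furthermore,
$$M\ge0.8\ \ (\eta\le0.1),\qquad H\le0.02L\ \ (\eta\le0.01),\qquad H\ge0.07L\ \ (\eta\ge0.05).$$

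**Step 3: vertices of low degree disappear.** Suppose a vertex $v$ of degree at most $d$ is present at some time $\eta\ge0.05$. At that time $T(v)\ge-C$. Following it backwards with (5.1) gives $T(v)\ge L/25$ throughout $0\le\eta\le0.01$.

Take the two arcs through $v$ and extend them outside $D$ by the original lines. Consider their Floer complex, filtered by the current measure [dSRS]. Removing empty bigons does not change its barcode.

The generators are the vertices on these two arcs, together with crossings in a spiral around all the marked points. A spiral crossing of degree at most $d+2$ has $T\le d+C$. Since $L\gg d$, all generators with degree at most $d+2$ and action within 1 of $T(v)$ are vertices.

The domain joining two vertices has $e$-mass equal to half the difference of their degrees. So for vertices, $T+\eta\deg/2$ is constant up to a common shift. In this range of actions and degrees, bars therefore shorten at rate exactly $1/2$.

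At time $0.01$, the generator $v$ is an endpoint of a bar of degree at most $d$. Going back to time zero, this bar has length greater than $0.004$. This contradicts hypothesis (2).

**Step 4: conclusion.** For $0.05\le\eta\le0.1$ all vertices have degree greater than $d$, and at least one exists. So $\rho\ge d/2-C$ on every face. This interval contains about $n_0/40$ steps, each with at least $0.8n_0$ points. By (5.2) and (5.3),
$$W\ge L+d/101-C.$$
For large $d$ this contradicts $W\le L+2$. ∎

## 6 Applications to Reeb flows and star-shaped domains

*Proof of Theorem 1.1.* Choose the constants in the following order.

1. Let $C_0$ exceed by one the universal bound on $|S-R|$ in Section 2.3.
2. Take $d$ from Proposition 5.1.
3. Take a large $L$ from Proposition 3.1, for $d$ and $\varepsilon=0.001$.
4. Take $\delta'$ from Proposition 4.3, for $\sigma=1/L$.
5. Put $\delta=\min(\delta',1/L)/10$.

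Suppose $\operatorname{vol}<\delta\,T_{\rm Hopf}^2$, and let $F$ be given by Proposition 2.1. Let $K$ be a weighted invariant set very close to the area measure. For each fixed length of time $w$ is bounded, and it is locally constant away from the pairs that start or end on a common vertical line. So the functions $T$ for $K$ converge uniformly to those for the area measure.

In the realization of $K$ by $F$, a generator of degree three is a fixed point of $F$, or lies on a circle of winding two around such a point or around $D$. By Proposition 2.1(3), we get $c(K)\ge-3\delta$ and $E(K,3\delta)\le9\delta$. Proposition 4.3 now gives $R(K,r)\ge3(1-r)-1/L$ on a $(1/L)$-dense set.

Replace each point of $K$ by a tight cluster of points of equal mass, and call the resulting set $Q$. Its braid under $G=F_L$ is a cable of the $L$-th power of $K$. Braiding inside the clusters does not affect $R$. So hypothesis (1) of Proposition 5.1 holds.

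Hypothesis (2) follows from Proposition 3.1 and the stability of barcodes. Thus $W>L+2$.

On the other hand, as $K$ approaches the area measure, $W$ converges to $L\iint w$, where $w$ is taken over one period. This is at most $L(1+2\delta)<L+1$, a contradiction. The theorem holds with $C=1/\delta$. ∎

*Proof of Corollary 1.2.* For a dynamically convex domain, $T_{\rm Hopf}$ equals the cylindrical capacity [E] and the first ECH capacity [HHP]. Every normalized capacity is at most the cylindrical one, and $\operatorname{vol}(\partial X)=2\operatorname{Vol}(X)$. Capacities and volume are continuous under $C^0$ convergence of star-shaped domains. ∎
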